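\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\title{\bf The exact number of good slopes\\ that forces congruence preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element $m$ of $\Z_n=\Z/n\Z$ is a good slope of a permutation $f$ of
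$\Z_n$ if $f(x)+mx$ also permutes $\Z_n$. For every prime $p$ and every
$e\ge2$, we prove that the largest number of good slopes of a permutation
of $\Z_{p^e}$ that fails to preserve some congruence is exactly
$(2p-3)p^{e-2}$. This answers a question of Bhunia, whose general upper
bound for $p\ge5$ was $(p-1)^2p^{e-2}/2$. We apply the result to his
question on the gap below the maximum number $\varphi(n)$ of good slopes.
We obtain the sharp gap for all odd $n$ with two prime divisors, for all
products of three distinct odd primes, and for a set of density one among
the odd integers.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $f$ be a permutation of $\Z_n=\Z/n\Z$. An element
$m\in\Z_n$ is a \emph{good slope} of $f$ if $x\mapsto f(x)+mx$ is
bijective, and $D_n(f)$ denotes the set of good slopes. We say that $f$ is
\emph{congruence-preserving} if, for each divisor $d$ of $n$, the residue
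of $f(x)$ modulo $d$ depends only on that of $x$.

Over a finite field, the good slopes correspond to the non-vertical
directions that the graph of $f$ does not determine. They are the subject
of the theorem of R\'edei and Megyesi \cite{Redei} and of its extensions
\cite{Ball,LS}. Ball and Simoens \cite{BS} use good slopes over finite
rings to construct orthogonal quantum Latin squares. Bhunia
\cite{Extremal} proved that $|D_n(f)|\le\varphi(n)$, where $\varphi$ is
Euler's function, and called $f$ \emph{extremal} in the case of equality.

In \cite{Gaps}, Bhunia asked how many good slopes a permutation of
$\Z_{p^e}$ can have without being congruence-preserving. For primes
$p\ge5$ and $e\ge2$, he placed this maximum between
$$
(2p-3)p^{e-2}\quad\text{and}\quad\frac{(p-1)^2}2\,p^{e-2}.
$$
He showed that the first expression is the true value for the powers of
$3$ and for the moduli $25$, $125$ and $625$, and he refined the upper
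bound for the other powers of $5$. For large $p$, the two bounds differ by
a factor of about $p/4$.

We prove that the maximum equals $(2p-3)p^{e-2}$ for every prime $p$,
including $p=2$, and every $e\ge2$. This settles
\cite[Question~10.1]{Gaps}. Our contribution is the upper bound. The
permutations that attain it are those of \cite{Gaps}.

The proof attaches to $f$ a polynomial in one variable over
$\F_p((T))$. We divide the good slopes into clusters and show that each
cluster forces at least as many roots of this polynomial into a certain
disc as it has elements. The discs are disjoint, and a single nonzero
coefficient limits the total number of roots in them. Discrete valuations
were used in the polynomial method over $\Z_{p^e}$ by Arsovski
\cite{Arsovski}, in his work on Kakeya sets. The coefficients are computed
with the double power sums of Lov\'asz and Schrijver \cite{LS}.

The bound holds for arbitrary sets of $p^e$ points, and in this form it
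applies to moduli with several prime divisors. Let $n$ be odd and
composite, with largest prime divisor $q$, and put
$G(n)=\varphi(n)(q-2)/(q-1)$. Some permutation has exactly $G(n)$ good
slopes \cite[Proposition~8.8]{Extremal}, and
\cite[Question~10.2]{Gaps} asks whether $G(n)$ is the maximum over the
non-extremal permutations. This is proved in \cite{Extremal,Gaps} for
prime powers, for products of two primes, for $n=9q$, for $n=pq^e$ with
$q\ge2p-1$, and for $n=mq$ with $q>m$ and $\varphi(m)\le(q-1)/2$. We prove
it for all $n=p^aq^b$, for all products of three distinct primes, and
whenever $q>(2\omega+1)2^\omega$, where $\omega$ is the number of prime
divisors of $n$. The last condition holds for almost all odd $n$. We do
not settle this second question in full, and the first open modulus is now
$315$.

Section~\ref{sec:prelim} contains the notation and the tools, and
Section~\ref{sec:main} contains the statements. The roots are counted in
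Section~\ref{sec:roots}, and the bound for prime powers follows in
Section~\ref{sec:powers}. Sections~\ref{sec:large} and~\ref{sec:few} deal
with the gap. Section~\ref{sec:questions} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the language of linear forms from \cite{Gaps}
and record four facts for later use.

Let $p$ be a prime and $e\ge1$. We write $\nu$ for the $p$-adic valuation
on $\Z_{p^e}$, with $\nu(0)=e$. The valuation of a vector is the least
valuation of its coordinates. Residues modulo $p$ are marked with a bar.
Over any residue ring, we put
$$
L_m(x,y)=y+mx.
$$
A line of $\F_p^2$ is \emph{vertical} if $x$ is constant on it, and
\emph{horizontal} if $y$ is.

A form $ax+by$ over $\Z_{p^e}$ is \emph{primitive} if $a$ or $b$ is a
unit, and its \emph{class} consists of its unit multiples. Reduction
modulo $p$ sorts these classes into $p+1$ \emph{direction classes}. Let
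$\Gamma\subseteq\Z_{p^e}^2$ have $p^e$ points. A form, or its class, is
\emph{good} if it maps $\Gamma$ bijectively onto $\Z_{p^e}$. We write
$N(\Gamma)$ for the number of good classes. We call $\Gamma$
\emph{congruence-preserving} if its reduction modulo $p^i$ has exactly
$p^i$ points for $1\le i\le e$. These notions are invariant under
$\mathrm{GL}_2(\Z_{p^e})$.

If $\Gamma$ is the graph of $f$, we write $N(f)=N(\Gamma)$. The two
meanings of congruence preservation then agree. The form $x$ is good, and
the good classes outside its direction class are those of the forms $L_m$
with $m\in D_{p^e}(f)$.

\begin{theorem}[R\'edei and Megyesi \cite{Redei}]\label{thm:redei}
Let $p$ be an odd prime. If more than $(p-1)/2$ pairwise non-proportional
linear forms are injective on a set of $p$ points of $\F_p^2$, then this
set is a line.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.1]{Extremal}}]\label{thm:missing}
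Let $f$ be a permutation of $\Z_n$. For each prime $p\mid n$, some residue
class modulo $p$ contains no good slope. Hence,
$D_n(f)\subseteq\Z_n^\times-c$ for some $c\in\Z_n$.
\end{theorem}

The reason is that $\sum_x(f(x)+xZ)^{p-1}$ is constant on $D_n(f)$, while
its coefficient of $Z^{p-1}$ is nonzero modulo the largest power of $p$
dividing $n$. It follows that every set $\Gamma$ as above has a direction
class with no good class. Indeed, if two direction classes contain good
forms, then $\Gamma$ is the graph of a permutation in the coordinates given
by these forms.

The next lemma is a version of \cite[Proposition~7.3]{Extremal} for sets.

\begin{lemma}\label{lem:CP}
Let $L$ be a good form on $\Gamma$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is congruence-preserving.
\item $\nu(L(P-P'))=\nu(P-P')$ for all $P,P'\in\Gamma$.
\item Every form congruent to $L$ modulo $p$ is good.
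\end{enumerate}
\end{lemma}

\begin{proof}
The form $L$ maps the reduction of $\Gamma$ modulo $p^i$ onto $\Z_{p^i}$.
Both (i) and (ii) say that these maps are injective. Property (ii) passes
from $L$ to every form $L+pL'$, and it implies injectivity. This gives
(iii). Finally, suppose that $\Delta=P-P'$ satisfies
$\nu(L(\Delta))>\nu(\Delta)$, and let $L'$ be a coordinate with
$\nu(L'(\Delta))=\nu(\Delta)$. Then $L(\Delta)=phL'(\Delta)$ for some $h$,
and $L-phL'$ is not good.
\end{proof}

Let $v$ be the valuation of an algebraic closure of $\F_p((T))$ with
$v(T)=1$ and $v(0)=\infty$. We use the theorem on Newton polygons
\cite[Chapter~II, Proposition~6.3]{Neukirch} in the following form. Roots
are always counted with multiplicity.

\begin{lemma}\label{lem:newton}
Let $0\ne\Phi\in\F_p[T][U]$ and $t>0$, and give $U^aT^b$ the weight
$ta+b$. Among the monomials of $\Phi$ of least weight, the smallest
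exponent $a$ is the number of roots of $\Phi$ with $v>t$, and the largest
is the number of roots with $v\ge t$.
\end{lemma}

\section{The exact threshold and the gap}\label{sec:main}

In this section, we state our results and derive a first consequence.
Theorems~\ref{thm:main} and~\ref{thm:sets} are proved in
Section~\ref{sec:powers}.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $e\ge2$. If a permutation $f$ of $\Z_{p^e}$
is not congruence-preserving, then
$$
|D_{p^e}(f)|\le(2p-3)p^{e-2},\qquad N(f)\le(2p-2)p^{e-2}.
$$
For all $p$ and $e$, some such permutation attains both bounds.
\end{theorem}

The upper bounds are a special case of a statement about sets.

\begin{theorem}\label{thm:sets}
Let $p$ be a prime, let $e\ge2$, and let $\Gamma\subseteq\Z_{p^e}^2$ be a
set of $p^e$ points that is not congruence-preserving.
\begin{enumerate}
\item We have $N(\Gamma)\le(2p-2)p^{e-2}$.
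\item If a direction class contains a good class, then at most
$(2p-3)p^{e-2}$ good classes lie outside it.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectrum}
Let $p$ be an odd prime, and let $e\ge2$. A permutation of $\Z_{p^e}$ has
more than $(2p-3)p^{e-2}$ good slopes if and only if it is
congruence-preserving and one of its good slopes is a unit. The numbers of
good slopes that occur in this range are exactly $tp^{e-1}$ with
$2\le t\le p-1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:CP}, the good slopes of a congruence-preserving
permutation form a union of residue classes modulo $p$, one of which
contains $0$. Since $p^{e-1}\le(2p-3)p^{e-2}<2p^{e-1}$, the equivalence
follows from Theorem~\ref{thm:main}. Theorem~\ref{thm:missing} excludes
$t=p$. If $\lambda$ maps $\{0,\dots,p-1\}$ onto $\{1,\dots,p-t\}$, then
$r+ps\mapsto r+p\lambda(r)s$, where $0\le r<p$, has $tp^{e-1}$ good
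slopes.
\end{proof}

For odd $n>1$ with $\omega(n)$ distinct prime divisors, put
$$
\kappa(n)=2^{-\omega(n)}\prod_{p^2\mid n}\Bigl(1-\frac2p\Bigr),
$$
where $p$ runs over primes. The next theorem is proved in
Sections~\ref{sec:large} and~\ref{sec:few}.

\begin{theorem}\label{thm:gap}
Let $n$ be odd with $\omega(n)\ge2$, and let $q$ be its largest prime
divisor. Every non-extremal permutation of $\Z_n$ has at most $G(n)$ good
slopes in each of the following cases.
\begin{enumerate}
\item $(q-1)\kappa(n)\ge1$.
\item $\omega(n)=2$.
\item $n$ is a product of three distinct primes.
\end{enumerate}
\end{theorem}

For squarefree $n$, condition (i) reads $q>2^\omega$, where
$\omega=\omega(n)$. In general, the product in $\kappa(n)$ is at least
$\prod_{i=1}^\omega\frac{2i-1}{2i+1}=\frac1{2\omega+1}$, so (i) holds when
$q>(2\omega+1)2^\omega$. Almost all $n$ satisfy
$2\le\omega\le2\log\log n$ and $q>(\log n)^2$. Hence, (i) holds for a set
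of density one among the odd integers. Parts (ii) and (iii) include $105$,
$135$, $165$ and $175$, the four moduli listed as unsettled in
\cite{Gaps}.

\section{Counting roots}\label{sec:roots}

Throughout this section, $p$ is an odd prime. We begin with a computation
over $\F_p$.

\begin{lemma}\label{lem:moments}
Let $H\subseteq\F_p$ have $d$ elements, where $1\le d\le p-1$. Consider $p$
pairs $(\xi,\eta)$ of nonnegative integers such that $\eta+h\xi$ runs over
$\F_p$ for each $h\in H$. Put
$\sigma_{k,l}=\sum\binom\xi k\binom\eta l\in\F_p$, where the sum is over
these pairs. Then $\sigma_{k,l}=0$ for $k+l<d$, and
$$
\sigma_{d-1,1}=-\Bigl(\sum_{h\in H}h\Bigr)\sigma_{d,0}.
$$
\end{lemma}

\begin{proof}
Put $\Pi_r(Z)=\sum(\eta+Z\xi)^r\in\F_p[Z]$. On $H$, this polynomial equals
$0$ if $0\le r\le p-2$, and it equals $-1$ if $r=p-1$. Hence, $\Pi_r=0$
for $r<d$, and so $\sum\xi^k\eta^l=0$ for $k+l<d$. It follows that
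$k!\,l!\,\sigma_{k,l}=\sum\xi^k\eta^l$ for $k+l\le d$. This gives the
first assertion, and also $\Pi_d=d!\sum_k\sigma_{k,d-k}Z^k$. On the other
hand,
$$
\Pi_d(Z)=d!\,\sigma_{d,0}\prod_{h\in H}(Z-h)+c,
$$
where the constant $c$ vanishes unless $d=p-1\ge2$. We conclude by
comparing the coefficients of $Z^{d-1}$.
\end{proof}

Now let $e\ge2$, and put $Q=p^{e-1}$. Let $\Gamma\subseteq\Z_{p^e}^2$ be a
set of $p^e$ points whose reduction modulo $Q$ has more than $Q$ points.
Let $M$ be the set of $m\in\Z_{p^e}$ for which $L_m$ is good, and assume
that $M\ne\emptyset$. We represent $m$ and the coordinates of the points
by integers in $\{0,\dots,p^e-1\}$.

For $m\in M$, the residues of $L_m$ modulo $Q$ divide $\Gamma$ into $Q$
sets of $p$ points, which we call the \emph{blocks} of $m$. If $x$ were
constant modulo $Q$ on every block, then so would be $y$, contrary to our
hypothesis. Hence, there is a largest $i$ such that $x$ is constant modulo
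$p^i$ on every block, and $0\le i\le e-2$. Put $j=e-1-i\ge1$. The
\emph{cluster} of $m$ is
$$
C=M\cap(m+p^j\Z_{p^e}).
$$

Let $m'\in C$. Then $(m'-m)x$ is constant modulo $Q$ on each block of $m$.
Thus, $m$ and $m'$ have the same blocks, the same $i$ and $j$, and the same
cluster. Therefore, the clusters partition $M$, and we may write $i_C$ and
$j_C$. Let $d_C$ be the number of residue classes modulo $p^{j_C+1}$ that
meet $C$. Each of these classes has $p^{i_C}$ elements, so
\begin{equation}\label{eq:cluster}
|C|\le d_Cp^{i_C}.
\end{equation}

We compare the clusters through the polynomial
$$
F(X)=\sum_{(x,y)\in\Gamma}X^x(1+T)^y\in\F_p[T][X].
$$

\begin{lemma}\label{lem:roots}
The polynomial $F$ is nonzero. For every cluster $C$ and every $m\in C$,
the following hold.
\begin{enumerate}
\item At most $Q-1+(p-1)p^{i_C}$ roots $\rho$ of $F$ satisfy
$v(\rho-1)\ge1$.
\item At least $d_Cp^{i_C}$ roots $\rho$ of $F$ satisfy
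$v\bigl(\rho-(1+T)^m\bigr)>p^{j_C-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $C$, and we put
$$
\Phi(U)=F\bigl((1+T)^m(1+U)\bigr)
=\sum_{(x,y)\in\Gamma}(1+U)^x(1+T)^{y+mx}=\sum_{a,b}c_{a,b}U^aT^b.
$$
A root $\rho$ of $F$ corresponds to a root of $\Phi$ with valuation
$v(\rho-(1+T)^m)$.

For $0\le z<Q$, write the points of the block with residue $z$ as
$$
x=r_z+p^i\xi,\qquad y+mx=z+Q\eta,
$$
where $0\le r_z<p^i$ depends only on $z$, and $\xi,\eta$ are nonnegative
integers. Let $\sigma^z_{k,l}$ be the sum of $\binom\xi k\binom\eta l$ over
this block. In characteristic $p$, the contribution of a point to $\Phi$
is
$$
(1+U)^{r_z}(1+T)^z\,(1+U^{p^i})^\xi(1+T^Q)^\eta.
$$
Hence, for $0\le a_0<p^i$ and $0\le b_0<Q$,
\begin{equation}\label{eq:coeff}
c_{a_0+p^ik,\;b_0+Ql}=\sum_{z=0}^{Q-1}\binom{r_z}{a_0}\binom z{b_0}\sigma^z_{k,l}.
\end{equation}

By the maximality of $i$, there is a block on which $\xi$ is not constant
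modulo $p$. On this block, some residue of $\xi$ has a multiplicity
strictly between $0$ and $p$. The functions $\binom\xi k$ with
$0\le k\le p-1$ span all functions on $\F_p$. Hence, $\sigma^z_{k,0}\ne0$
for this $z$ and some $k\le p-1$. By \eqref{eq:coeff}, the coefficient of
$U^{p^ik}$ in $\Phi$ is congruent modulo $T^Q$ to
$\sum_z\sigma^z_{k,0}(1+T)^z$, a nonzero polynomial of degree less than
$Q$. Therefore,
\begin{equation}\label{eq:witness}
c_{a,b}\ne0\quad\text{for some $a\le(p-1)p^i$ and $b\le Q-1$}.
\end{equation}
In particular, $F\ne0$. For $t=1$, every monomial of least weight has
$a\le a+b\le Q-1+(p-1)p^i$. Since $v((1+T)^m-1)\ge1$,
Lemma~\ref{lem:newton} gives (i).

For (ii), let $H$ be the set of residues modulo $p$ of the integers $h$
with $m+p^jh\in M$. It has $d$ elements. On the block of $z$, we have
$$
L_{m+p^jh}=z+p^jhr_z+Q(\eta+h\xi).
$$
Thus, $\eta+h\xi$ runs over $\F_p$ on every block, for every $h\in H$. Two
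points of one block with different residues of $\xi$ exclude one value of
$h$, so $d\le p-1$. Lemma~\ref{lem:moments} now applies to all blocks, with
the same set $H$.

Take $t=p^{j-1}$, so that $tp^i=Q/p$. By \eqref{eq:witness}, the least
weight of a monomial of $\Phi$ is less than $2Q$. Let $U^aT^b$ be a
monomial of least weight, and write $a=a_0+p^ik$ and $b=b_0+Ql$ as in
\eqref{eq:coeff}. Then $l\le1$. Suppose that $k<d$. By \eqref{eq:coeff}
and Lemma~\ref{lem:moments}, we must have $(k,l)=(d-1,1)$, and
$$
0\ne c_{a,b}=-\Bigl(\sum_{h\in H}h\Bigr)c_{a+p^i,\,b-Q}.
$$
Hence, $U^{a+p^i}T^{b-Q}$ occurs in $\Phi$. Its weight is smaller by
$Q-Q/p$, a contradiction. Thus, $a\ge dp^i$ for every monomial of least
weight, and Lemma~\ref{lem:newton} gives (ii).
\end{proof}

Different clusters account for different roots, which leads to the
following inequality.

\begin{proposition}\label{prop:sum}
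Let $i_0$ be the least of the numbers $i_C$. Then
$$
\sum_Cd_Cp^{i_C}\le p^{e-1}+(p-2)p^{i_0}.
$$
\end{proposition}

\begin{proof}
Let $m\in C$ and $m'\in C'$, where $C\ne C'$ and $j_C\le j_{C'}$. As
$m'\notin C$, we have $\nu(m-m')\le j_C-1$, and so
$$
v\bigl((1+T)^m-(1+T)^{m'}\bigr)=p^{\nu(m-m')}\le p^{j_C-1}\le p^{j_{C'}-1}.
$$
By the ultrametric inequality, no root is counted by
Lemma~\ref{lem:roots}(ii) for both $m$ and $m'$. All the roots counted
there satisfy $v(\rho-1)\ge1$. By Lemma~\ref{lem:roots}(i), applied to a
cluster with $i_C=i_0$, the sum is less than $Q+(p-1)p^{i_0}$. Both
numbers are multiples of $p^{i_0}$, and the proposition follows.
\end{proof}

\section{Sharp bounds for all prime powers}\label{sec:powers}

We now prove Theorems~\ref{thm:sets} and~\ref{thm:main}. Apart from
Proposition~\ref{prop:sum}, we need two reductions to a smaller exponent.
They follow \cite[Lemmas~5.2 and~5.6]{Gaps}.

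\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We may assume that some form is good. We use induction on $e$, noting that
every set of $p$ points of $\Z_p^2$ is congruence-preserving.

Let $p$ be odd. The reduction $\Gamma'$ of $\Gamma$ modulo $p^{e-1}$ has
at least $p^{e-1}$ points. Suppose that equality holds. Then $\Gamma'$ is
not congruence-preserving, and so $e\ge3$. A good form on $\Gamma$ reduces
to a surjective, and hence good, form on $\Gamma'$. Each class has $p$
lifts, and reduction respects direction classes. Both assertions therefore
follow from the induction hypothesis.

Suppose that $|\Gamma'|>p^{e-1}$. We choose coordinates in which the
direction class of $x$ contains no good class. Then $N(\Gamma)=|M|$ in the
notation of Section~\ref{sec:roots}. Since $i_0\le e-2$,
inequality~\eqref{eq:cluster} and Proposition~\ref{prop:sum} give
$$
N(\Gamma)\le p^{e-1}+(p-2)p^{i_0}\le(2p-2)p^{e-2}.
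$$
Every cluster lies in one direction class. A direction class that contains
a good class thus accounts for at least $p^{i_0}$ in the sum of
Proposition~\ref{prop:sum}. The number of good classes outside it is at
most
$$
p^{e-1}+(p-3)p^{i_0}\le(2p-3)p^{e-2}.
$$

Now let $p=2$. At most two direction classes contain good classes, so it
suffices to show that each contains at most $2^{e-2}$. We choose
coordinates in which $y$ is a good form in the given direction class. For
$z\in\{0,1\}$, put
$$
\Gamma_z=\{(x\bmod2^{e-1},u):(x,z+2u)\in\Gamma\}\subseteq\Z_{2^{e-1}}^2.
$$
For $h\in\Z_{2^{e-1}}$, the form $L_{2h}$ is good on $\Gamma$ if and only
if $L_h$ is good on $\Gamma_0$ and on $\Gamma_1$. If one of these sets is
not congruence-preserving, there are at most $2^{e-2}$ such $h$ by
induction. Otherwise, by Lemma~\ref{lem:CP}, they form a union of residue
classes modulo $2$. The same lemma, applied to $\Gamma$, shows that they
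cannot fill both classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds are Theorem~\ref{thm:sets} for the graph of $f$ and the
direction class of $x$. For sharpness, we recall the construction of
\cite[Proposition~4.16 and Corollary~4.19]{Gaps}, which also works for
$p=2$.

For $0\le r,s<p$, write $r+s=w+pc$ with $0\le w<p$. Put $t=w-c$ if
$w\le p-2$, and $t=r-1$ if $w=p-1$. Let $\Gamma$ consist of the points
$$
(x,y)=(r+pt+p^2k,\ s+pr+p^2k),\qquad0\le k<p^{e-2}.
$$
If $a+b$ is a unit, then $ax+by$ is good as soon as its residue modulo
$p^2$ determines $(r,s)$. For fixed $r$, the number $t$ runs over the
residues modulo $p$. Hence, the forms congruent to $x$ modulo $p^2$ are
good. Modulo $p^2$, we also have
$$
L_{ph}\equiv s+p(1+h)r,\qquad
L_{1+ph}\equiv\begin{cases}w+p\bigl(w+(1+h)r\bigr)&\text{if }w\le p-2,\\
w+p\bigl((2+h)r-1\bigr)&\text{if }w=p-1.\end{cases}
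$$
Thus, $L_{ph}$ is good if $\bar h\ne-1$, and $L_{1+ph}$ is good if
$\bar h\ne-1,-2$. The second case is empty for $p=2$. So $\Gamma$ is the
graph of a permutation with $(2p-3)p^{e-2}$ good slopes and $p^{e-2}$
further good classes. It is not congruence-preserving, because its
reduction modulo $p$ is all of $\F_p^2$.
\end{proof}

\section{Gaps for moduli with a large prime divisor}\label{sec:large}

In this section, we prove Theorem~\ref{thm:gap}(i). From now on, $n$ is
odd. A \emph{configuration} over $\Z_n$ is a set $S$ of $n$ points of
$\Z_n^2$. A unit $u$ is \emph{good} for $S$ if $L_u$ is injective on $S$,
and \emph{bad} otherwise. Let $\eps(S)$ be the proportion of bad units. If
$f$ and $c$ are as in Theorem~\ref{thm:missing} and $\Gamma$ is the graph
of $f(x)-cx$, then $|D_n(f)|=(1-\eps(\Gamma))\varphi(n)$. The gap bound
therefore follows once we know that every graph $\Gamma$ over $\Z_n$
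satisfies
\begin{equation}\label{eq:gap}
\eps(\Gamma)=0\quad\text{or}\quad\eps(\Gamma)\ge\frac1{q-1}.
\end{equation}

\begin{lemma}\label{lem:oneprime}
Let $S$ be a configuration over $\Z_{p^a}$, where $p$ is an odd prime.
\begin{enumerate}
\item If $S$ is not congruence-preserving, then $\eps(S)\ge1-2/p\ge1/3$.
\item If $S$ is congruence-preserving, then $\eps(S)$ is a multiple of
$1/(p-1)$.
\item If $p\ge5$ and $\eps(S)<1/2$, then $S$ reduces modulo $p$ to a line.
This line is horizontal or vertical if $\eps(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:sets}(i), and (ii) from
Lemma~\ref{lem:CP}. In (iii), $S$ is congruence-preserving by (i). Its
reduction has $p$ points, and $L_{\bar u}$ is injective on it for every
good $u$. Now Theorem~\ref{thm:redei} applies.
\end{proof}

As in \cite{Extremal,Gaps}, we pass to fibres. Let $n=n'n''$ with coprime
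factors, and write points as $(P,R)\in\Z_{n'}^2\times\Z_{n''}^2$ and units
as $(\alpha,\beta)$. Suppose that $\beta$ occurs in a good unit. For each
$z\in\Z_{n''}$, the set $S$ then has $n'$ points with $L_\beta(R)=z$, and
their components $P$ are distinct. These components form a configuration
$S[\beta,z]$ over $\Z_{n'}$, called a \emph{fibre above $\beta$}. The unit
$(\alpha,\beta)$ is good if and only if $\alpha$ is good for every fibre
above $\beta$. The fibres $S[\alpha,w]$ are defined symmetrically.

We call $S$ \emph{anchored} if, for each prime power $p^a$ exactly
dividing $n$, there is $\alpha_p\in\Z_{p^a}^\times$ such that all units
congruent to $\alpha_p$ modulo $p^a$ are good. If $S$ is anchored and
$n'>1$, then the fibres above every $\beta$ exist, and they are anchored.

We will use the following observation. Consider a list of fewer than $q$
lines of $\F_q^2$, with repetitions allowed. Every line $\ell$ of $\F_q^2$
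has a \emph{private} point, lying on no listed line different from $\ell$.
Hence, the multiplicity of $\ell$ in the list is the least number of
listed lines through a point of $\ell$. In particular, the list is
determined, up to order, by the number of its lines through each point.

\begin{lemma}\label{lem:pq}
Let $p<q$ be odd primes, and let $S$ be an anchored configuration over
$\Z_{pq}$ with a bad unit $(\alpha,\beta)\in\F_p^\times\times\F_q^\times$.
\begin{enumerate}
\item At least half of the units $(\alpha,\beta')$ are bad.
\item At least half of the elements of $\F_p^\times$ occur in a bad unit.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then the fibres above $\alpha$ are lines, and $L_\beta$ is
constant on one of them. Thus, $q$ points of $S$ have the same values of
$L_\alpha(P)$ and $L_\beta(R)$. As $q>p$, two of them have the same $P$.
Then $(\alpha_p,\beta)$ is bad, a contradiction.

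For (ii), let $K$ be the set of elements of $\F_p^\times$ that occur in no
bad unit, and suppose that $|K|>(p-1)/2$. Since $\alpha\notin K$, we have
$p\ge5$. Put $S_R=\{P:(P,R)\in S\}$. For $\gamma\in K$, the $p$ fibres
$S[\gamma,w]$ are horizontal or vertical lines, and $L_\gamma$ maps $S_R$
bijectively onto $\{w:R\in S[\gamma,w]\}$. By the observation above, the
list of these lines does not depend on $\gamma$, up to order.

For each distinct line $\ell$ of the list, choose a private point $R$ and
put $A_\ell=S_R$. Then $L_\gamma$ maps $A_\ell$ bijectively onto
$\{w:S[\gamma,w]=\ell\}$. Hence, for every $R\in\F_q^2$, all the forms
$L_\gamma$ with $\gamma\in K$ are bijective on each of the sets
$$
\Lambda=\bigcup_\ell A_\ell\qquad\text{and}\qquad
S_R\cup\bigcup_{\ell\not\ni R}A_\ell.
$$
Both sets are lines, by Theorem~\ref{thm:redei}, and they share at least
$p-|S_R|$ points. Therefore, $S_R\subseteq\Lambda$ whenever
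$|S_R|\le p-2$.

The fibres above $\beta$ are lines as well, and $L_\alpha$ is constant on
one of them. Since $(\alpha,\alpha_q)$ is good, $L_\alpha$ is injective on
every $S_R$. That fibre is therefore a union of sets $S_R$ with one point
each, and it equals $\Lambda$. So $L_\alpha$ is constant on $\Lambda$, and
every $A_\ell$ has one point. Thus, the listed lines are distinct. As they
are horizontal or vertical, $|S_R|\le2\le p-2$ for all $R$. Then
$L_\alpha(P)$ is constant on $S$, although $(\alpha,\alpha_q)$ is good.
\end{proof}

The next lemma removes a repeated prime factor. The loss in it is
controlled by Theorem~\ref{thm:sets}.

\begin{lemma}\label{lem:reduce}
Let $n=p^am$, where $p$ is a prime not dividing $m$ and $a\ge2$. Let $S$ be
an anchored configuration over $\Z_n$ with $\eps(S)>0$. Then there is an
anchored configuration $S^*$ over $\Z_{pm}$ with
$\eps(S)\ge(1-2/p)\,\eps(S^*)>0$.
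\end{lemma}

\begin{proof}
Put $\alpha=\alpha_p$. Let $(\alpha_0,\beta_0)$ be a bad unit. After a
translation, its form takes the same value at two distinct points
$(0,R_1)$ and $(P_2,R_2)$ of $S$. As $(\alpha,\beta_0)$ is good,
$i=\nu(L_\alpha(P_2))$ is less than $a$. For $t\in\F_p$, choose
$w_t\in\Z_{p^a}$ with $w_t\equiv p^it\pmod{p^{i+1}}$, in such a way that
$w_0=0$ and $w_{t_2}=L_\alpha(P_2)$ for some $t_2\ne0$. Since $p\ge3$, we
can choose $\xi\in\F_p^\times$ with $\bar\alpha\xi\ne t_2$.

We keep the $pm$ points $(P,R)\in S$ with $L_\alpha(P)=w_t$ for some $t$,
and we replace them by $(P^*,R)$, where
$$
P^*=\begin{cases}P/p^i\bmod p&\text{if }\nu(P)\ge i,\\
(\xi,\ t-\bar\alpha\xi)&\text{otherwise}.\end{cases}
$$
In both cases, $L_{\bar\alpha}(P^*)=t$. Hence, we obtain a configuration
$S^*$ for which all units $(\bar\alpha,\beta)$ are good. We have $0^*=0$.
Moreover, $L_\gamma(P_2^*)=0$ for some $\gamma\in\F_p^\times$. In the
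first case, we take $\gamma=\bar\alpha_0$, and in the second case, both
coordinates of $P_2^*$ are nonzero. Thus, $(\gamma,\beta_0)$ is bad for
$S^*$.

Suppose that all fibres of $S$ above $\beta$ are congruence-preserving and
that $(\alpha',\beta)$ is good. We claim that $(\bar\alpha',\beta)$ is good
for $S^*$. By Lemma~\ref{lem:CP}, the differences between the $p$ points
kept in one fibre have valuation $i$, and so do their images under
$L_{\alpha'}$. Either all these points satisfy $\nu(P)\ge i$, or none does
and the points $P^*$ form a vertical line. In both cases,
$L_{\bar\alpha'}$ is injective on the points $P^*$, which proves the claim.

For such $\beta$, the proportion of bad units with second entry $\beta$
does not increase from $S$ to $S^*$. For every other $\beta$, it is at
least $1-2/p$ for $S$, by Lemma~\ref{lem:oneprime}(i). This proves the
inequality. It also shows that an entry $\beta$ that occurs in no bad unit
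for $S$ occurs in none for $S^*$. Hence, $S^*$ is anchored.
\end{proof}

\begin{proposition}\label{prop:config}
Let $n>1$ be odd, with largest prime divisor $q$. Every configuration $S$
over $\Z_n$ satisfies $\eps(S)=0$ or
$\eps(S)\ge\min\{1/(q-1),\kappa(n)\}$.
\end{proposition}

\begin{proof}
We use induction on $\omega=\omega(n)$. The case $\omega=1$ follows from
Lemma~\ref{lem:oneprime}. Let $\omega\ge2$, let $\delta$ be the stated
minimum, and suppose that $0<\eps(S)<\delta$. For each prime power $p^a$
exactly dividing $n$, averaging gives $\alpha_p$ such that the proportion
of bad units among those congruent to $\alpha_p$ modulo $p^a$ is less than
$\delta$. The minimum for $n/p^a$ is at least $\delta$. By induction, the
fibres above $\alpha_p$ have no bad units. Thus, $S$ is anchored.

It now suffices to show that an anchored configuration with a bad unit
satisfies $\eps(S)\ge\kappa(n)$. By Lemma~\ref{lem:reduce}, we may assume
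that $n$ is squarefree. Let $B$ be the projection of the set of bad units
to $\prod_{p\mid n,\,p\ne q}\F_p^\times$. We apply Lemma~\ref{lem:pq} to
the fibres that are configurations over $\Z_{pq}$. By part (ii), if one
coordinate of a point of $B$ is varied, then at least half of the resulting
points lie in $B$. Varying the coordinates in turn, we see that $B$ has
density at least $2^{1-\omega}$. By part (i), at least half of the units
above each point of $B$ are bad. Hence, $\eps(S)\ge2^{-\omega}$.
\end{proof}

If $(q-1)\kappa(n)\ge1$, then Proposition~\ref{prop:config} gives
\eqref{eq:gap}. This proves Theorem~\ref{thm:gap}(i).

\section{Gaps for moduli with few prime divisors}\label{sec:few}

In this section, we prove parts (ii) and (iii) of Theorem~\ref{thm:gap}.
Here we use the fact that the configuration is a graph. The first lemma
isolates a step from the proof of \cite[Theorem~9.16]{Gaps}.

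\begin{lemma}\label{lem:parallel}
Let $\ell_1\ne\ell_2$ be parallel lines of $\F_p^2$, and let $L,L'$ be
non-proportional linear forms that are injective on them. If maps
$\theta,\theta'$ on $\F_p$ satisfy $\theta\circ L=\theta'\circ L'$ on
$\ell_1\cup\ell_2$, then $\theta$ is constant.
\end{lemma}

\begin{proof}
Write $\ell_2=\ell_1+\Delta$ with $L'(\Delta)=0$. Then $\theta$ has the
nonzero period $L(\Delta)$.
\end{proof}

\begin{proposition}\label{prop:twoprimes}
Let $n=p^aq^b$, where $p<q$ are odd primes and $a,b\ge1$. If the graph
$\Gamma$ of a map $g:\Z_n\to\Z_n$ satisfies $\eps(\Gamma)<1/(q-1)$, then
$g$ is constant modulo $p$ or modulo $q$.
\end{proposition}

\begin{proof}
Write points as $(P,R)\in\Z_{p^a}^2\times\Z_{q^b}^2$. A bar denotes
reduction modulo the relevant prime. By averaging and
Lemma~\ref{lem:oneprime}, there is $\beta_0$ such that all units
$(\alpha,\beta_0)$ are good, and the fibres $S_z=\Gamma[\beta_0,z]$ are
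congruence-preserving. Let $K$ be the set of $\alpha$ for which fewer than
half of the units $(\alpha,\beta)$ are bad. As $\eps(\Gamma)<1/4$, the set
$K$ contains more than half of $\Z_{p^a}^\times$. For $\alpha\in K$, the
fibre $\Gamma[\alpha,w]$ reduces to a line $\ell_\alpha(w)$ of $\F_q^2$, on
which $L_{\beta_0}$ is bijective. If $P\in S_z$ comes from
$(P,R)\in\Gamma$, then $\bar R$ is the point of $\ell_\alpha(L_\alpha(P))$
with $L_{\beta_0}=\bar z$.

Let $\ell\subseteq\F_q^2$ be a line that is not horizontal. Then some form
that is injective on $\Gamma$ has a reduction modulo $q$ that is constant
on $\ell$. For vertical $\ell$, we take $x$. Otherwise, the units $u$ with
$L_u$ constant on $\ell$ have proportion $1/(q-1)$, so one of them is good.
This form takes each residue modulo $p^iq$ equally often on $\Gamma$.
Hence, for all $P_0$ and $0\le i\le a$,
\begin{equation}\label{eq:cap}
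\bigl|\{(P,R)\in\Gamma:P\equiv P_0\ (\mathrm{mod}\ p^i),\ \bar R\in\ell\}\bigr|
\le p^{a-i}q^{b-1}.
\end{equation}
If some map $\ell_\alpha$ is constant, then its value is horizontal by
\eqref{eq:cap} with $i=0$, and $g$ is constant modulo $q$. So we assume
that no $\ell_\alpha$ is constant.

Let $\alpha\in K$, and let $I=w+p^i\Z_{p^a}$ with $0\le i<a$. Let $S_z(I)$
be the set of the $p^{a-i}$ points of $S_z$ with $L_\alpha(P)\in I$. By
Lemma~\ref{lem:CP}, they are congruent modulo $p^i$. We call $I$
\emph{critical} if $\ell_\alpha$ is not constant on $I$, but has a constant
value $\lambda(t)$ on each class $w+p^it+p^{i+1}\Z_{p^a}$, where
$t\in\F_p$. Every class on which $\ell_\alpha$ is not constant contains a
critical class. For critical $I$, let $\lambda_z(t)$ be the point of
$\lambda(t)$ with $L_{\beta_0}=\bar z$, and call $z$ \emph{active} if
$\lambda_z$ is not constant. Two distinct lines share at most one point, so
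the active $z$ fill at least $q-1$ residue classes modulo $q$. We call $I$
\emph{coherent} if all points of the sets $S_z(I)$ with $z$ active are
congruent to each other modulo $p^i$.

\emph{Step 1. For some $\alpha\in K$, every critical class is coherent.}
Suppose that $I$ is critical for $\alpha$ and not coherent. Let $j$ be
maximal such that the first coordinates of the points just mentioned are
congruent modulo $p^j$. Since $L_\alpha$ is constant modulo $p^i$ on these
points, $j<i$. For active $z$, write $x\equiv x_0+p^jr_z\pmod{p^{j+1}}$ on
$S_z(I)$, where the $r_z\in\F_p$ are not all equal. Let
$\alpha'=\alpha+p^{i-j}h$ belong to $K$, and put $w'=w+p^{i-j}hx_0$. On
$S_z(I)$, we have
$$
L_{\alpha'}(P)-w'\equiv L_\alpha(P)-w+p^ihr_z\pmod{p^{i+1}}.
$$
In particular, the injective form $L_{\alpha'}$ maps $S_z(I)$ onto
$w'+p^i\Z_{p^a}$. Hence, the line $\ell_{\alpha'}(w'+p^it)$ contains
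$\lambda_z(t-hr_z)$ for every active $z$. As $q-1>p$, two active elements
that are distinct modulo $q$ have the same value $r_z=r$. The line
therefore equals $\lambda(t-hr)$. For an active $z$ with $r_z\ne r$, we
obtain $\lambda_z(t-hr_z)=\lambda_z(t-hr)$ for all $t$. Since $\lambda_z$
is not constant, $p$ divides $h$.

Thus, $K$ occupies a proportion at most $1/p$ of the class
$\alpha+p^{i-j}\Z_{p^a}$, which consists of units. If every $\alpha\in K$
had such a class, then the maximal ones would be disjoint and would cover
$K$. This is impossible, because $K$ contains more than half of the units.
We fix $\alpha$ as in Step~1.

\emph{Step 2. Every line $\ell=\ell_\alpha(w)$ is horizontal.}
Choose $i$ such that $\ell_\alpha$ is constant on $w+p^{i+1}\Z_{p^a}$, but
not on $J=w+p^i\Z_{p^a}$. The class $J$ contains a critical class, which is
coherent. Hence, for at least $(q-1)q^{b-1}$ values of $z$, the sets
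$S_z(J)$ lie in one common class modulo $p^i$. Each of them gives at least
$p^{a-i-1}$ points of $\Gamma$ with $\bar R\in\ell$. Since $q-1>p$, this
contradicts \eqref{eq:cap} unless $\ell$ is horizontal.

\emph{Step 3. The map $g$ is constant modulo $p$.}
Give each point of $\F_p^2$ the number of points of $\Gamma$ above it as
its weight. Every non-horizontal line has weight $n/p$, because $\Gamma$ is
a graph and all units with second entry $\beta_0$ are good. Summing over
the $p+1$ lines through a point, we find that its weight is $1/p$ of the
weight of its horizontal line. In particular, the reduction of $\Gamma$
modulo $p$ is a union of horizontal lines.

Let $w+p^i\Z_{p^a}$ be a critical class. By Step~2, every $z$ is active. If
$i\ge1$, then coherence gives a point of $\F_p^2$ in the reduction of every
$S_z$. Its weight is $q^bp^{a-1}=n/p$. So its horizontal line has weight
$n$, and $g$ is constant modulo $p$.

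Let $i=0$. Then $\bar R$ is determined by $z$ and $\bar P$, and $g$ takes
at most $p<q$ values modulo $q$. Choose $\alpha'\in K$ with
$\bar\alpha'\ne\bar\alpha$. It follows that $\ell_{\alpha'}(w)$ is
horizontal and, by Lemma~\ref{lem:CP}, depends only on $\bar w$. Hence, the
second coordinate of $\bar R$ has the form
$\theta(L_{\bar\alpha}(\bar P))=\theta'(L_{\bar\alpha'}(\bar P))$ on
$\Gamma$, where $\theta$ is not constant. By Lemma~\ref{lem:parallel}, the
reduction of $\Gamma$ modulo $p$ is a single horizontal line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\textup{(ii)}]
We fix $p<q$ and prove \eqref{eq:gap} for the graph $\Gamma$ of every map
$g$ of $\Z_n$, where $n=p^aq^b>1$, by induction on $a+b$. If $ab=0$, this
follows from Lemma~\ref{lem:oneprime}, since $q\ge5$. Otherwise, suppose
that $\eps(\Gamma)<1/(q-1)$. By Proposition~\ref{prop:twoprimes}, $g$ is
constant modulo some $r\in\{p,q\}$. For $0\le c<r$, define a map $g_c$ of
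$\Z_{n/r}$ by $g(c+rt)=g(0)+rg_c(t)$. For a unit $u$, the map $g(x)+ux$
permutes the residue classes modulo $r$. Hence, $u$ is good for $\Gamma$ if
and only if its residue modulo $n/r$ is good for the graph of every $g_c$.
Reduction of units is a surjective homomorphism, so each of these graphs
has $\eps<1/(q-1)$. By induction, they have no bad units, and
$\eps(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\textup{(iii)}]
Part (i) applies when $q\ge11$, so only $n=105$ remains. Suppose that a
graph $\Gamma$ over $\Z_{105}$ has $0<\eps(\Gamma)<1/6$. Then it has at
most seven bad units. By averaging and Proposition~\ref{prop:config} for
$15$, $21$ and $35$, it is anchored. Choose $\gamma\in\F_3^\times$ and a
fibre $S$ above $\gamma$ with a bad unit. By Lemma~\ref{lem:pq}, exactly
two elements of $\F_5^\times$ occur in bad units for $S$, each in at most
four. Let $\alpha_5$ and $\alpha'$ be the other two.

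The fifteen fibres of $\Gamma$ above $(\gamma,\alpha_5)$ are horizontal or
vertical lines of $\F_7^2$. As $\Gamma$ is a graph, all seven vertical
lines occur equally often among them. They form five triples, one for each
configuration $\Gamma[\alpha_5,w]$ over $\Z_{21}$. By the observation
before Lemma~\ref{lem:pq}, replacing $\gamma$ by $-\gamma$ only reorders
each triple. Suppose that a triple contains two different vertical lines.
One of them occurs only once in the triple and has at least six private
points. The corresponding points of $\Gamma[\alpha_5,w]$ have the same
values of $L_\gamma$ and of $L_{-\gamma}$, so they agree modulo $3$. This
gives six points of $\Gamma$ with the same first coordinate modulo $21$,
which is impossible. Thus, at most five different vertical lines occur, and
hence none does.

Write the points of $S$ as $(P,R)\in\F_5^2\times\F_7^2$. The fibres of $S$
above $\alpha_5$ are horizontal. So the second coordinate of $R$ takes at
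most five values, and the fibres above $\alpha'$ are horizontal too. This
coordinate thus has the form
$\theta(L_{\alpha_5}(P))=\theta'(L_{\alpha'}(P))$. The components $P$ fill
a union of horizontal and vertical lines, namely the fibres above
$\alpha_7$. By Lemma~\ref{lem:parallel}, either $\theta$ is constant or
this union consists of at most two lines.

In both cases, every fibre $S[\alpha,w]$ lies on two horizontal lines. Write
it as $(A\times\{y\})\cup(A'\times\{y'\})$ with $y\ne y'$. A unit $\beta$
is good for it exactly when $A+(y-y')/\beta=\F_7\setminus A'$. At least two
units are good, so $A$ is empty or equal to $\F_7$. Hence, every fibre
$S[\alpha,w]$ is a horizontal line, and $S$ has no bad unit. This
contradiction completes the proof.
\end{proof}

\section{Remaining questions}\label{sec:questions}

Theorem~\ref{thm:main} determines the maximum for all prime powers, but it
does not describe the cases of equality.

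\begin{question}
Which permutations of $\Z_{p^e}$ that are not congruence-preserving have
exactly $(2p-3)p^{e-2}$ good slopes?
\end{question}

For each value of $\omega(n)\ge3$, Theorem~\ref{thm:gap} leaves the gap
question open for only finitely many sets of prime divisors.

\begin{question}
Does the gap bound hold for all odd $n$ with $\omega(n)\ge3$ and
$(q-1)\kappa(n)<1$, and in particular for $n=315$?
\end{question}

An affirmative answer would have to distinguish graphs from general
configurations. The following variant of Megyesi's construction with
squares \cite{Redei} shows that the term $\kappa(n)$ in
Proposition~\ref{prop:config} cannot be increased for squarefree $n$.

\begin{example}
Let $n=p_1\cdots p_\omega$ be odd and squarefree, where $\omega\ge2$, and
read indices modulo $\omega$. For a unit $t$, let $s_i(t)\in\F_2$ equal $1$
exactly when $t$ is a non-square modulo $p_i$. For $t\in\Z_n$, let $P(t)$
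be congruent modulo $p_i$ to $(t,0)$ if $t$ is a unit with $s_{i+1}(t)=1$,
and to $(0,t)$ otherwise. For a unit $u$, the map $t\mapsto L_u(P(t))$
fixes the non-units, and it multiplies each coset of the group of square
units by a constant unit. It acts on these cosets by the linear map
$(s_i)\mapsto(s_i+s_i(u)s_{i+1})$, whose determinant is
$1+\prod_is_i(u)$. Hence, $u$ is bad exactly when it is a non-square modulo
every $p_i$. The configuration $\{P(t):t\in\Z_n\}$ therefore has
$\eps=2^{-\omega}$.
\end{example}

\end{document}
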